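# Convective Instability and Down-flow Period Selection in a Coupled Map Lattice for Open Flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

The temporally periodic patterns of the one-way coupled logistic lattice are analyzed rigorously. Willeboordse and Kaneko conjectured that spatial chaos is convectively unstable and that noise destroys convectively unstable patterns. We prove both statements for every temporal period, for patterns that are uniformly stable in the stationary frame. We then determine where and how the destruction occurs. A twisted version of the spatial map gives a gain for each frequency. The largest gain fixes the distance at which weak boundary noise reaches finite amplitude, and the frequencies attaining it fix the new period. For nonlinearity up to 7/4, unstable patterns of period one are shown to double their period. We also find the exact region in which the spatial maps have a single, uniformly attracting root. Finally, the suggested inequality between the co-moving and spatial exponents is proved for period one and nonlinearity up to 3/2, and is disproved on a chaotic attractor at larger nonlinearity.

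## 1 Introduction

In an open flow, a state can be stable at every fixed position and still amplify disturbances as they travel [1, 2]. A standard model for this situation is the one-way coupled logistic lattice (OCLL) [3],

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\epsilon f(x_n(i-1)),\qquad f(x)=1-\alpha x^2. \tag{1}$$

Here $n$ is time, $i\ge1$ is space, $1<\alpha\le2$ and $0<\epsilon<1$. Site 0 carries a prescribed boundary signal. The interval $[-1,1]$ is invariant.

Early studies found that the temporal period of (1) doubles in the downflow direction, at positions that depend on noise [3, 4]. Willeboordse and Kaneko [5, 6] then found patterns that are periodic in time but chaotic in space, and generated them with a spatial map. Write $\lambda_{spa}$ for the Lyapunov exponent of that map and $\lambda_{max}$ for the maximum co-moving exponent. Conjecture 1 of [6] has two parts:

- (a) $\lambda_{spa}>0$ implies $\lambda_{max}>0$.
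- (b) In the presence of noise, a pattern with $\lambda_{max}>0$ bifurcates temporally somewhere downflow.

The same paper asks when $\lambda_{max}>\lambda_{spa}$ holds. An approximate argument for (a), at period one and large coupling, appears in [5].

Later work addressed the growth of boundary perturbations [7–11]. Vergni, Falcioni and Vulpiani [8] argued that the gain per site is $\Gamma=\max_v\lambda(v)/v$, a relation that also arises in chronotopic analysis [9]. The resulting transition length $\Gamma^{-1}\ln(1/\delta)$, for noise of size $\delta$, is used for example by Pikovsky [11]. These formulas rest on linearization and simulation. We know of no proof that they describe the nonlinear lattice, and of no proof of the conjecture.

In this paper we prove the conjecture and the length formula. We also obtain a criterion for the period that appears after the bifurcation. The results include spatially chaotic patterns, for which the gain fluctuates from site to site and can be arbitrarily small.

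Section 2 lists the results. Section 3 introduces the tools, and section 4 proves the conjecture. Section 5 treats the selection of the new period by noise. Section 6 contains the conclusions, and the single root criterion is proved in appendix A.

## 2 Outline of the Results

A *pattern* of period $k$ is a solution $\bar x_n(i)\in[-1,1]$, $n\in\mathbb Z$, $i\ge0$, with $\bar x_{n+k}=\bar x_n$. Its local multipliers are

$$\mu_i=\prod_{n=1}^k(1-\epsilon)f'(\bar x_n(i)).$$

Throughout we assume uniform stability in the stationary frame:

$$\sup_{i\ge1}|\mu_i|<1. \tag{H}$$

The results are as follows.

1. Theorem 1 gives the exact parameter region in which every driven site contracts uniformly. There (H) holds for all patterns.
2. Theorem 2 proves part (a) of the conjecture with a linear lower bound on $\lambda_{max}$. It also expresses $\Gamma$ and $\lambda_{max}$ through products of $k\times k$ matrices.
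3. Theorem 3 proves part (b), in the sense that arbitrarily weak noise produces deviations of a fixed size. It also gives the transition length.
4. Theorem 4, the main result, shows that independent boundary noise produces a finite variance at that distance and identifies the period of the new signal.
5. Theorem 5 evaluates the period criterion for $k=1$ and decides there when $\lambda_{max}>\lambda_{spa}$.

## 3 Analytical Tools: Single Roots and Twisted Spatial Maps

### 3.1 The single root region

Put $a=(1-\epsilon)\alpha$. A site driven by a signal $w_n\in[-1,1]$ obeys

$$x_{n+1}=1-ax_n^2-(\alpha-a)w_n^2. \tag{2}$$

We say that **(U)** holds if there are $C$ and $\rho<1$ such that $\prod_{n=1}^m2a|x_n|\le C\rho^m$ along all orbits of (2) in $[-1,1]$, for all inputs. Clearly (U) implies (H).

Suppose (U) holds. Join two inputs and two initial values by a segment and differentiate along it. This shows that each site forgets its initial value exponentially fast. Each boundary signal therefore has exactly one solution defined for all times, and this solution attracts every initial state site by site. A $k$-periodic signal yields a pattern of period $k$, so every spatial map has a single root. Any two solutions defined for all times satisfy

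$$|x_n(i)-x'_n(i)|\le C'\sum_{m<n}\rho^{n-m}|x_m(i-1)-x'_m(i-1)|. \tag{3}$$

Let $b=a(\alpha-1-a)$. For $r\ge0$ set $q_1=a-r^2$ and $q_{j+1}=b+q_j^2$, and define

$$M=\sup\{\,2^{m+1}r\,q_1\cdots q_m:\ r\ge 0,\ m\ge1,\ q_1,\dots,q_m\ge\tfrac12\,\},$$

with $M=0$ if this set is empty.

**Theorem 1.** *For $\alpha<2$, (U) holds if and only if $a<3/4$ and $M<1$. If $a>3/4$, or if $a<3/4$ and $M>1$, some periodic input has several periodic responses. For $\alpha\le9/5$ the criterion reduces to $\epsilon>1-3/(4\alpha)$. For $\alpha=2$ it is $\epsilon>3/4$.*

In [6] a single root was established for $\epsilon>1-1/(2\alpha)$, and $\epsilon>1-3/(4\alpha)$ was proposed for even $k$. The second bound is thus sharp, and valid for odd $k$ as well, when $\alpha\le9/5$. It fails near $\alpha=2$. For instance, $\alpha=1.99$, $a=0.74$ and $r=0.2$ give $q_1,\dots,q_4=0.7,\ 0.675,\ 0.640\ldots,\ 0.595\ldots$, so $M>1.15$.

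### 3.2 Lyapunov analysis

Write $x=\bar x+u$ and regard the time series $u(i)$ as an element of $\ell^\infty(\mathbb Z)$. The symbol $\|\cdot\|$ denotes the supremum norm and its operator norm. Let $(Su)_n=u_{n+1}$, and let $D_i$ be multiplication by $f'(\bar x_n(i))$.

By (H), $S-(1-\epsilon)D_i$ has an inverse $R_i$. Its kernel is $\prod_{m<l<n}(1-\epsilon)f'(\bar x_l(i))$ for $m<n$ and zero otherwise. Put $A_i=\epsilon R_iD_{i-1}$ and $A_{j,i}=A_i\cdots A_{j+1}$. Then (1) reads

$$u(i)=A_iu(i-1)-\alpha R_i\big[(1-\epsilon)u(i)^2+\epsilon u(i-1)^2\big], \tag{4}$$

and hence

$$u(j)=A_{0,j}u(0)-\alpha\sum_{l=1}^jA_{l,j}R_l\big[(1-\epsilon)u(l)^2+\epsilon u(l-1)^2\big]. \tag{5}$$

Choose $B\ge2$ and $\beta>0$ so that the kernels of all $A_i$ and $R_i$, weighted by $e^{\beta(n-m)}$, have absolute row sums at most $B$. Under (U) these constants depend only on $\alpha$ and $\epsilon$. We obtain

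$$|A_{j,i}(n,m)|\le B^{i-j}e^{-\beta(n-m)}, \tag{6}$$

and this kernel vanishes for $n-m<i-j$.

The response at site $i$ to a boundary impulse $t$ steps earlier is $g_i(t)=\max_m|A_{0,i}(m+t,m)|$. As in [8, 11], the co-moving exponent is the growth rate of this response along a ray. We use a form that always exists:

$$\lambda(v)=\lim_{h\downarrow0}\limsup_{t\to\infty}\frac1t\ln\max_{|i-vt|\le ht}g_i(t),\qquad \lambda_{max}=\max_{0\le v\le1}\lambda(v).$$

The function $\lambda$ is upper semicontinuous, and (6) gives $\lambda(v)\le v\ln B-\beta$. The *gain* of the pattern is

$$\Gamma=\limsup_{i\to\infty}\frac1i\ln\|A_{0,i}\|.$$

By (6), for every $H>0$,

$$\max_tg_i(t)\le\|A_{0,i}\|\le(Hi+1)\max_{t\le Hi}g_i(t)+CB^ie^{-\beta Hi}. \tag{7}$$

### 3.3 Twisted spatial maps

For $|z|\ge1$, the operator $A_i$ preserves the sequences $z^nU_n$ with $U$ of period $k$. It acts on $U\in\mathbb C^k$ by the matrix

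$$T_i(z)=\epsilon\,\big(zS-(1-\epsilon)D_i\big)^{-1}D_{i-1}.$$

The products $T_{j,i}=T_i\cdots T_{j+1}$ have entries

$$T_{j,i}(z)_{n,l}=\sum_{m\equiv l\ (\mathrm{mod}\ k)}A_{j,i}(n,m)\,z^{m-n}. \tag{8}$$

The matrix $T_i(1)$ is the derivative of the spatial map, which sends the $k$ values at site $i-1$ to those at site $i$. Thus

$$\lambda_{spa}=\limsup_{i\to\infty} \frac1i\ln\|T_{0,i}(1)\|.$$

In [6] the coordinates are $k$ consecutive sites at one time. Each set of coordinates determines the other, up to a fixed shift in space, by a map with bounded derivative. The exponent is therefore the same.

The patterns of period $k$ with $|\mu_i|\le\mu_*<1$ for all $i\ge 1$ form a compact space. Let $\nu$ be an ergodic measure for the spatial shift on this space. It may describe a periodic, quasiperiodic or chaotic attractor of the spatial map. Define

$$\gamma(z)=\inf_N\frac1N\int\ln\|T_{0,N}(z)\|\,d\nu,\qquad Z=\{z:|z|=1,\ \gamma(z)=\max_{|z'|=1}\gamma(z')\}.$$

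The function $\gamma$ is upper semicontinuous, so $Z$ is compact and nonempty. It is the set of most amplified frequencies.

Let $X_{l,j}$ stand for $\|A_{l,j}\|$, or for $\max_{z\in F}\|T_{l,j}(z)\|$ with $F\subset\{|z|\ge1\}$ compact. By Kingman's subadditive ergodic theorem [12], $i^{-1}\ln X_{0,i}$ converges almost surely to $\inf_NN^{-1}\int\ln X_{0,N}\,d\nu$. We call this number the *rate* of $X$. The next lemma uses a standard argument for uniform subadditive bounds (compare [13]).

**Lemma 1.** *(i) The rate of $\max_F\|T\|$ is $\max_F\gamma$.*

*(ii) Suppose the spatial shifts of a pattern equidistribute to $\nu$. Let $G$ be a real number not smaller than the rate of $X$, and let $\tau>0$. Then there are $C$ and numbers $\chi_t\ge0$ with $\limsup_J J^{-1}\sum_{t<J}\chi_t\le\tau$ such that*

$$\ln X_{l,j}\le G(j-l)+\sum_{t=l}^{j-1}\chi_t+C\qquad(0\le l\le j). \tag{9}$$

*Proof.* (i) The rate is at least $\gamma(z)$ for each $z\in F$. Let $G>\max_F\gamma$. By monotone convergence, each $z\in F$ has a closed neighbourhood $V$ and an integer $N$ with $\int\ln\max_V\|T_{0,N}\|\,d\nu<NG$. The rate on $V$ is then below $G$, and finitely many such sets cover $F$.

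(ii) Put $\chi_t=(N^{-1}\ln X_{t,t+N}-G)^+$. This is a bounded continuous function of the shifted pattern. Its integral tends to zero as $N\to\infty$, by Kingman's theorem and dominated convergence. Fix $N$ so that the integral is at most $\tau$. Cut $[l,j]$ into blocks of length $N$ and two end pieces in each of the $N$ possible ways. Averaging the resulting bounds gives (9). ∎

We call a pattern *typical* for $\nu$ if its shifts equidistribute to $\nu$ and $i^{-1}\ln\|A_{0,i}\|$ converges to the rate of $\|A\|$. Almost every pattern is typical, and so is every spatially periodic pattern.

## 4 Stability of the Patterns

### 4.1 Spatial chaos implies convective instability

**Theorem 2.** *(a) Every pattern satisfies*

$$\lambda_{spa}\le\Gamma=\max_{0<v\le1}\frac{\lambda(v)}v.$$

*In particular $\Gamma$ and $\lambda_{max}$ have the same sign. If $\lambda_{spa}>0$, then*

$$\lambda_{max}\ge\frac{\beta}{\ln B}\,\lambda_{spa}>0.$$

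*(b) A typical pattern has $\Gamma=\max_{|z|=1}\gamma(z)$. For $\nu$-almost every pattern, $\lambda_{spa}=\gamma(1)$, and for each $s\ge0$ the numbers $\lambda_{max}-s$ and $\max_{|z|=e^s}\gamma(z)$ have the same sign.*

*Proof.* (a) The matrix $T_{0,i}(1)$ is a restriction of $A_{0,i}$, so $\lambda_{spa}\le\Gamma$. The left side of (7) gives $\lambda(v)\le v\Gamma$ for $v>0$.

If $\Gamma>-\infty$, choose $H$ with $\ln B-\beta H<\Gamma$. By (7), along a subsequence of sites there are times $t_i\in[i,Hi]$ with $i^{-1}\ln g_i(t_i)\to\Gamma$. Passing to a further subsequence, $i/t_i\to v>0$. Then $\lambda(v)\ge v\Gamma$, which proves the formula.

If $\Gamma>0$, this velocity satisfies $0<\lambda(v)\le v\ln B-\beta$. Hence $v>\beta/\ln B$, and $\lambda_{max}\ge v\Gamma$ gives the bound.

(b) Let $A^{(s)}$ have the kernel $e^{-s(n-m)}A(n,m)$. Its co-moving exponent is $\lambda(v)-s$. By the proof of (a), its gain has the sign of $\lambda_{max}-s$. Formula (8) and Cauchy's coefficient estimate give

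$$\max_te^{-st}g_i(t)\le\max_{|z|=e^s}\|T_{0,i}(z)\|\le\|A^{(s)}_{0,i}\|.$$

By (7), applied to $A^{(s)}$ with $H$ arbitrarily large, the last two quantities have the same rate. Lemma 1(i) identifies this rate as $\max_{|z|=e^s}\gamma$. The case $s=0$ gives the formula for $\Gamma$.

Rational values of $s$ show that $\lambda_{max}$ is almost surely constant whenever it is nonnegative. The sign statement then holds for all $s\ge 0$ simultaneously. Finally, $\lambda_{spa}=\gamma(1)$ is Kingman's theorem. ∎

### 4.2 Destruction of unstable patterns

Under (U) a noiseless pattern attracts all initial states. Part (b) of the conjecture must therefore be read with noise, as its authors indicate.

Let $u_n=0$ for $n\le0$, and apply a boundary perturbation $u_n(0)=h_n$ for $n\ge1$. Let $L_\eta(\delta)$ be the first site $i$ at which some signal with $\|h\|\le\delta$ produces $\|u(i)\|>\eta$.

**Theorem 3.** *(a) For every pattern with $\lambda_{max}>0$ there is $\eta>0$ such that $L_\eta(\delta)<\infty$ for all $\delta>0$. If the $h_n$ are independent and identically distributed with support $[-\delta,\delta]$, then almost surely deviations larger than $\eta$ occur infinitely often at sites $i\le L_\eta(\delta)$.*

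*(b) If the pattern is also typical, the lower and upper limits of $L_\eta(\delta)/\ln(1/\delta)$ as $\delta\to0$ both tend to $1/\Gamma$ as $\eta\to0$.*

*(c) For a typical pattern with $\lambda_{max}<0$ there are $C,c>0$ such that $\|u(i)\|\le C\delta e^{-ci}$ for all $i$ and all small $\delta$.*

*Proof. Upper bound on $L_\eta$.* We control a high derivative by interpolation, an idea that goes back to Yomdin [14]. Fix $r\ge2$, a site $i<L_\eta(\delta)$ and a signal with $\|h\|\le\delta$. Drive the lattice with $sh$, where $s\in[-1,1]$, up to a fixed time. For $j\le i$, each $u_n(j)$ is a polynomial in $s$ bounded by $\eta$. Put

$$m_j=\eta+\max_{n,s}|\partial_s^ru_n(j)|,\qquad\text{so that } m_0=\eta.$$

The Landau–Kolmogorov inequality on $[-1,1]$ states that

$$\|\phi^{(q)}\|\le c_r\|\phi\|^{1-q/r}\big(\|\phi\|+\|\phi^{(r)}\|\big)^{q/r},\qquad 0\le q\le r.$$

With the Leibniz rule it gives $|\partial_s^r(u_n(j)^2)|\le2^rc_r^2\eta\,m_j$. If $\alpha B2^rc_r^2\eta\le\frac12$, equation (4) yields

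$$m_j\le\eta+Bm_{j-1}+\tfrac12(m_j+m_{j-1}),$$

and hence $m_j\le4Bm_{j-1}$. Now use the inequality with $q=1$, together with $\partial_su(i)|_{s=0}=A_{0,i}h$. Taking the supremum over signals and times gives

$$\delta\|A_{0,i}\|\le c_r\eta\,(4B)^{i/r}\qquad\text{for all }i<L_\eta(\delta). \tag{10}$$

Choose $r$ with $r^{-1}\ln(4B)<\Gamma$. Then (10) cannot hold for all $i$, so $L_\eta(\delta)$ is finite. For a typical pattern, (10) bounds the upper limit in (b) by $(\Gamma-r^{-1}\ln(4B))^{-1}$. Here $r$ may be taken arbitrarily large as $\eta\to0$.

*Random signals.* Decrease $\eta$ so that (H) persists for orbits within $\eta$ of the pattern. Consider a long stretch of zeros, starting at a multiple of $k$ and of length divisible by $k$, followed by a finite word that produces a deviation larger than $\eta$.

During the stretch, either a deviation larger than $\eta$ occurs at a site $i\le L_\eta(\delta)$, or these sites contract to the pattern one after another. In the second case the word produces such a deviation, by continuity. The same holds for all nearby inputs. Such inputs have positive probability, so they occur infinitely often.

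*Lower bound and (c).* If $\|u(j-1)\|\le(4\alpha B^2)^{-1}$, induction in time in (4) gives $\|u(j)\|\le2B\|u(j-1)\|$. For real $G\ge\Gamma$ and $\kappa>0$, Lemma 1(ii) gives $\|A_{l,j}\|\le Ce^{G(j-l)+\kappa j}$.

We claim that $\|u(j)\|\le2C\delta e^{(G+\kappa)j}$ as long as

$$E_j=\delta\sum_{l<j}e^{(G+2\kappa)l}$$

stays below a small constant. Indeed, if the claim holds for $l<j$, then (5) gives $\|u(j)\|\le(C+C'E_j)\,\delta e^{(G+\kappa)j}$, which closes the induction.

If $\Gamma>0$, take $G=\Gamma$. The deviation then tends to zero uniformly for $j\le(1-\kappa)\ln(1/\delta)/(\Gamma+2\kappa)$. Since $\kappa$ is arbitrary, this completes (b). If $\Gamma<0$, take $G+2\kappa<0$. The induction then never stops, which proves (c). ∎

## 5 Noise at the Boundary

Theorem 3 allows the large deviations to be very rare, and it says nothing about their frequency content. We now settle both points.

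### 5.1 Selection of the period

Assume (U), and take a typical pattern with $\Gamma>0$ and $\max_n|\bar x_n(0)|<1$. Let

$$x_n(0)=\bar x_n(0)+\delta\xi_n,\qquad n\in\mathbb Z.$$

The $\xi_n$ are independent, identically distributed and bounded, with mean 0 and variance 1. For small $\delta$ there is a unique response $x=\bar x+u$.

For a random time series write $|u|_p=\sup_n(\mathbb E|u_n|^p)^{1/p}$. By Minkowski's inequality, an operator $A$ increases this norm by at most the factor $\|A\|$. Put $\sigma_i=|A_{0,i}\xi|_2$. Then

$$\sigma_0=1,\qquad \sigma_i\le\|A_{j,i}\|\sigma_j,\qquad \max_tg_i(t)\le\sigma_i\le\|A_{0,i}\|.$$

By (7), $i^{-1}\ln\sigma_i\to\Gamma$. For a threshold $\theta>0$, let $L$ be the first site with $\delta\sigma_L\ge\theta$. Then $L\sim\Gamma^{-1}\ln(1/\delta)$ as $\delta\to0$.

**Theorem 4.** *Let $P$ be a multiple of $k$ and let $\tau>0$. For every sufficiently small $\theta$ there is a set of values of $\ln(1/\delta)$, of upper density at most $\tau$, outside which the following hold as $\delta\to0$.*

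*(a) $\max_n\operatorname{Var}x_n(L)\ge\theta^2/4$.*

*(b) If $z^P=1$ for all $z\in Z$, then $\sup_n\mathbb E\,|x_{n+P}(L)-x_n(L)|^2\to0$.*

*(c) If $z^P\ne1$ for all $z\in Z$, then this quantity is at least $c\,\theta^2$, with $c>0$ independent of $\delta$.*

*For a spatially periodic pattern the exceptional set is empty.*

By (a) and the ergodic theorem, the time-averaged squared distance of $x_n(L)$ from any periodic sequence is at least $\theta^2/(4k)$. Suppose that $z^k=-1$ on $Z$. Then (c) applies with $P=k$ and (b) applies with $P=2k$. The new signal is locally of period $2k$ and not of period $k$. This is a precise form of down-flow period doubling.

The proof begins by selecting sites at which the recent growth has been regular, in the spirit of Pliss [15]. Put $\kappa=\Gamma/10$. Call a site $i$ *good*, with constant $C$, if for all $0\le l\le j\le i$

$$\|A_{l,j}\|\le Ce^{\Gamma(j-l)+\kappa(i-l)},\qquad \sigma_j\le C\sigma_ie^{-(\Gamma-\kappa)(i-j)}. \tag{11}$$

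**Lemma 2.** *As $C\to\infty$, the upper density of the sites that are not good tends to zero. For a spatially periodic pattern, all sites are good when $C$ is large.*

*Proof.* Let $\chi_t\ge0$ have upper mean at most $\tau$. Consider the sites $i$ for which $\sum_{t=l}^{i-1}\chi_t>\kappa(i-l)$ for some $l<i$. Those up to $J$ can be covered by disjoint intervals $(l,i]$ with this property, chosen from the right. They therefore have upper density at most $\tau/\kappa$. Applied to (9) with $G=\Gamma$, this maximal inequality gives the first bound in (11) at all other sites.

For the second bound, set

$$y_j=\Gamma j+\sum_{t<j}\chi_t-\ln\sigma_j,\qquad y_j^*=\max_{l\le j}y_l.$$

By (9), $y_j\ge y_l-C$ for $j\ge l$, so $y_j\le y_j^*\le y_j+C$. Also $\limsup y_j^*/j\le\tau$. Apply the maximal inequality to the increments of $y^*$. Outside a second set of upper density at most $\tau/\kappa$, we get $y_i-y_j\le\kappa(i-j)+C$ for all $j\le i$. Hence $\ln\sigma_i-\ln\sigma_j\ge(\Gamma-\kappa)(i-j)-C$.

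Now let the pattern have spatial period $Q$. The first bound in (11) follows from the spectral radius formula. Put $Y(z)=T_{0,Q}(z)$ for $|z|=1$. Divide $[Q(\Gamma-\kappa),Q\Gamma]$ into $k+1$ equal intervals. For each $z$, the interior of one of them contains no logarithm of the modulus of an eigenvalue of $Y(z)$.

On the circle corresponding to the midpoint of that interval, the resolvent of $Y(z)$ is bounded uniformly in $z$. Splitting the spectrum along this circle and using Cauchy integrals gives

$$\|Y^t\|\le Ce^{-Q(\Gamma-\kappa)N}\|Y^{t+N}\|+Ce^{Q\Gamma't},\qquad\Gamma'=\Gamma-\frac{\kappa}{2k+2}.$$

By (8) and Parseval's identity, $\sigma_{Qt}$ is comparable to the $L^2$ norm of $\|Y(z)^t\|$ on the unit circle. For large $t$ the last term can be absorbed, because $\Gamma'<\Gamma$. Bounded $t$ is covered by $i^{-1}\ln\sigma_i\to\Gamma$. Intermediate sites are covered by $\sigma_{j+1}\le B\sigma_j$. ∎

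*Proof of Theorem 4.*

*Step 1: the linear spectrum.* Put $\sigma_j'=|(S^P-1)A_{0,j}\xi|_2$. The operator $S^P$ multiplies the sequence $z^nU_n$ by $z^P$. By (8) and Parseval's identity, $(\sigma_j'/\sigma_j)^2$ lies within a factor $k$ of the mean of $|z^P-1|^2$. This mean is taken with a density on the unit circle proportional to the squared Hilbert–Schmidt norm of $T_{0,j}(z)$.

By Lemma 1, on any compact subset of the circle disjoint from $Z$, the norm $\|T_{0,j}\|$ grows at a rate below $\Gamma$. The densities therefore concentrate on $Z$. Consequently $\sigma_j'/\sigma_j\to0$ in case (b), and $\liminf\sigma_j'/\sigma_j>0$ in case (c).

*Step 2: the nonlinear terms.* Let $i$ be good and put $\vartheta=\delta\sigma_i$. The quadratic term in (5) bounds the $p$-th moment by the $2p$-th. We close this hierarchy by using higher moments further upflow. Set

$$p_j=2e^{2\kappa(i-j)},\qquad W_j=3c_0C\vartheta\,e^{-7\kappa(i-j)}.$$

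Here $c_0\ge\sup|\xi_n|$ is a constant in Hoeffding's moment bound

$$\Big(\mathbb E\Big|\sum a_m\xi_m\Big|^p\Big)^{1/p}\le c_0\sqrt p\,\Big(\sum a_m^2\Big)^{1/2},\qquad p\ge2.$$

We claim that $|u(j)|_{p_j}\le W_j$ for all $j\le i$, provided $\vartheta$ is small. The second bound in (11) gives

$$|\delta A_{0,j}\xi|_{p_j}\le\tfrac12e^{-\kappa(i-j)}W_j,\qquad c_0\delta\le\tfrac13e^{-2\kappa i}W_0. \tag{12}$$

By (3) there is $K\ge1$ such that, for every $p$, the $|\cdot|_p$ distance between two solutions grows by at most the factor $K$ per site. Choose an integer $\ell\ge1$ with $e^{2\kappa\ell}\ge2$, and assume the claim for all sites before $j$. For $\ell\le l\le j$ we have $p_{l-\ell}\ge2p_j$, so

$$|u(l)|_{2p_j}\le K^\ell|u(l-\ell)|_{p_{l-\ell}}\le K^\ell W_l. \tag{13}$$

For $l<\ell$ the same final bound follows from $|u(l)|_\infty\le K^\ell c_0\delta$ and (12).

By (11), the sum in (5) therefore has $|\cdot|_{p_j}$ norm at most

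$$\alpha BCK^{2\ell}\sum_{l=1}^je^{10\kappa(j-l)+\kappa(i-l)}W_l^2\le C_1\vartheta W_j. \tag{14}$$

The last step holds because each term equals $(3c_0C\vartheta)^2e^{-13\kappa(i-j)}e^{-3\kappa(j-l)}$. The constant $C_1$ does not depend on $i$ or $\delta$. If $C_1\vartheta\le\frac14$, then (12) and (14) close the induction. At $j=i$ we obtain

$$|u(i)-\delta A_{0,i}\xi|_2\le C_2\vartheta^2. \tag{15}$$

*Step 3: the period.* Put $w=(S^P-1)u$ and

$$\zeta_i=\max_{j\le i}e^{-\kappa(i-j)}\frac{\sigma_j'}{\sigma_j}.$$

The term $j=0$ gives $\zeta_i\ge e^{-\kappa i}$. We claim that $|w(j)|_{p_j}\le\zeta_iW_j$ for $j\le i$.

The operator $S^P$ commutes with all $A_l$ and $R_l$, so we may apply $S^P-1$ to (5). As in (12), the linear term is at most $\frac12\zeta_iW_j$. Since $w$ is the difference of two solutions, the argument for (13) gives $|w(l)|_{2p_j}\le K^\ell\zeta_iW_l$. For $l<\ell$ this uses $2c_0\delta\le\zeta_iW_0$.

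Now $(S^P-1)u^2=w\,(S^Pu+u)$. Hölder's inequality and (14) bound the nonlinear term by $2C_1\vartheta\zeta_iW_j\le\frac12\zeta_iW_j$. This proves the claim, and in particular

$$|w(i)|_2\le3c_0C\zeta_i\vartheta. \tag{16}$$

*Step 4: conclusion.* If $L$ is good, apply these bounds with $i=L$ and $\vartheta\in[\theta,B\theta]$. For small $\theta$, (15) gives (a). In case (b), Step 1 gives $\zeta_L\to0$, and (16) applies. In case (c), Step 1 and (15) give $|w(L)|_2\ge c'\vartheta-2C_2\vartheta^2$ with $c'>0$.

It remains to count the exceptional noise levels. The values of $\ln(\theta/\delta)$ for which $L=i$ lie in an interval of length at most $\ln B$. Since $L\sim\Gamma^{-1}\ln(1/\delta)$, the exceptional values have upper density at most $\Gamma^{-1}\ln B$ times that of the sites that are not good. Lemma 2 completes the proof. ∎

### 5.2 Homogeneous patterns

Let all sites follow the same $k$-cycle of $f$, with multiplier $\Lambda$ and $q=|\Lambda|^{1/k}>1$. Then

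$$T(z)=\epsilon\big(zD^{-1}S-(1-\epsilon)\big)^{-1},\qquad (D^{-1}S)^k=\Lambda^{-1}.$$

The eigenvalues of $T(z)$ are $\epsilon\zeta/(z-(1-\epsilon)\zeta)$ with $\zeta^k=\Lambda$, and its eigenvectors do not depend on $z$. Hence

$$\lambda_{max}=\ln q,\qquad\Gamma=\ln\frac{\epsilon q}{1-(1-\epsilon)q},\qquad Z=\{z:z^k=\operatorname{sgn}\Lambda\}.$$

Under the hypotheses of Theorem 4, every homogeneous cycle with $\Lambda<-1$ thus undergoes the doubling $k\to2k$ observed in [3], at all small noise levels. The maxima of $\gamma$ are quadratic, so Laplace's method gives $\sigma_i\asymp e^{\Gamma i}i^{-1/4}$. Therefore

$$L=\Gamma^{-1}\Big[\ln\tfrac1\delta+\tfrac14\ln\ln\tfrac1\delta\Big]+O(1).$$

### 5.3 Patterns of period one

Let $k=1$, $c=2a$ and $x=\bar x(1)$. Then $T_i(z)=-2\epsilon\alpha\bar x(i-1)/(z+c\bar x(i))$, and

$$\gamma(z)=\int\ln\frac{2\epsilon\alpha|x|}{|z+cx|}\,d\nu. \tag{17}$$

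Logarithmic potentials of this kind are familiar from random bidiagonal matrices [16]. Assume that (17) is finite, and put $\psi(t)=\int\ln(1+tx)\,d\nu$ for $|t|\le c$.

**Theorem 5.** *The following hold for $\nu$-almost every pattern.*

*(a) $Z\subset\{1,-1\}$, and $\gamma(-1)-\gamma(1)=\psi(c)-\psi(-c)$. If $\lambda_{spa}=\ln r>0$, then $\lambda_{max}-\lambda_{spa}$ has the sign of $\psi(c)-\min_\pm\psi(\pm c/r)$.*

*(b) If $\alpha\le7/4$, then $Z=\{-1\}$. If $\alpha\le3/2$ and $\lambda_{spa}>0$, then $\lambda_{max}>\lambda_{spa}$.*

*(c) For every $\epsilon$ close enough to 1 there is $\alpha\in(3/2,2)$ at which the spatial map has an absolutely continuous ergodic measure with $0<\lambda_{max}<\lambda_{spa}$ and $Z=\{1\}$.*

*Proof.* (a) For $z=re^{\mathrm i\omega}$, the function $-\ln(r^2+c^2x^2+2rcx\cos\omega)$ is strictly convex in $\cos\omega$ when $x\ne0$. So on each circle, $\gamma$ attains its maximum only at $z=\pm r$. Moreover

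$$\gamma(\pm r)=\lambda_{spa}-\ln r+\psi(c)-\psi(\pm c/r).$$

Now apply Theorem 2(b).

(b) Suppose that a value $x$ is followed in space by a negative value $-y$. By (2),

$$1+y=ay^2+(\alpha-a)x^2\le\alpha\max(x^2,y^2).$$

For $\alpha<2$ we have $\alpha y^2<1+y$, so

$$1+y\le\alpha x^2. \tag{18}$$

All values beyond the boundary are at least $1-\alpha$, and $\alpha(\alpha-1)^2<1$ for $\alpha\le7/4$. Thus $x>0$, and $y\le\alpha x^2-1\le(\alpha-1)x$.

For $r\ge1$ put $F(x)=\ln(1+cx)-\ln(1-cx/r)$. This function is positive for $x>0$. Expanding the products shows that

$$F(x)+F(-y)>0\iff x-y>cxy(1-1/r).$$

This holds for $r=1$, since $y<x$. It holds for every $r$ when $\alpha\le3/2$, since then $x-y\ge y$, while $cx<1$ by (H). Pairing each negative value with its predecessor and using the invariance of $\nu$, we get

$$\psi(c)-\psi(-c/r)=\int F\,d\nu>0.$$

Both assertions follow from (a).

(c) Take $\epsilon\ge63/64$, so that $c\le1/16$. The spatial map is

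$$\Phi(x)=\frac{\sqrt{q(x)}-1}{2a},\qquad q(x)=1+4a-4a(\alpha-a)x^2.$$

It is unimodal, and its Schwarzian derivative $3q'^2/(8q^2)-3/(2x^2)$ is negative. Also $\Phi\to f$ as $\epsilon\to1$. For $\epsilon$ near 1, its kneading sequence therefore begins with $RLR$ at $\alpha=3/2$ and with $RL^6$ at $\alpha=2$.

We use the following standard facts [17, 18].

- In a $C^1$ family of unimodal maps, every admissible kneading sequence between those of two members occurs. So some $\alpha\in(3/2,2)$ has the sequence $RL^4*RL^\infty=RL^5(RL^4R)^\infty$.
- A map with this sequence and negative Schwarzian derivative permutes six intervals cyclically. They are the central interval and five more with itinerary $RLLLL$. Its critical point lands on a repelling cycle.
- Such a map has an absolutely continuous ergodic measure on these intervals, with positive Lyapunov exponent.

Let $x_0,\dots,x_5$ be one passage through the six intervals, starting in the central one. By (18), a value followed by a negative one has modulus above $1/\sqrt2$. So $x_1>1/\sqrt2$ and $x_2,x_3,x_4<-1/\sqrt2$. Equation (2) then gives $x_0<1/\sqrt2$. Together with $x_1\le1$ and $x_5<0$, this yields

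$$\int x\,d\nu\le\frac{1-\sqrt2}{6}<-\frac1{15}.$$

Hence $\psi'(t)\le\int x\,d\nu+c/(1-c)<0$ on $[-c,c]$. By (a), $Z=\{1\}$ and $\lambda_{max}<\lambda_{spa}$. Theorem 2 gives $\lambda_{max}>0$. ∎

Now let $\alpha\le7/4$ and $\epsilon>1-3/(4\alpha)$. Theorems 1, 4 and 5 together show that every typical unstable pattern of period one, spatially chaotic or not, doubles its period in the sense of Theorem 4.

## 6 Discussion and Conclusions

Both parts of Conjecture 1 of [6] hold for all patterns that satisfy (H). Inside the region of Theorem 1 this condition is automatic. The ordinary spatial map measures the gain only at $z=1$, whereas noise probes the whole unit circle. This explains why a pattern can attract in the spatial map and still be unstable in the lattice.

The twisted map supplies the missing information. Its largest exponent $\Gamma$ gives the transition length $\Gamma^{-1}\ln(1/\delta)$. The estimate in [6] uses $\lambda_{max}/v_{max}$ in place of $\Gamma$, and by Theorem 2 this is only a lower bound for the gain. The set $Z$ gives the new period. Doubling is not automatic: in the example of Theorem 5(c), noise produces a slow drift of finite amplitude and no new period at onset. The same example refutes $\lambda_{max}>\lambda_{spa}$ as a general rule.

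Several questions remain open. Theorem 4 assumes (U) and noise at the boundary only. For spatially aperiodic patterns it omits a set of noise levels of small logarithmic density, and we do not know whether this is necessary. The marginal case $\lambda_{max}=0$ is not treated. Finally, our results describe the first bifurcation of a given pattern. They do not decide whether the cascade eventually ends in the infinite lattice.

## A Proof of the single root criterion

Put $y_n=ax_n$ and $r_n=|y_n|\le a$. The derivative in (2) has modulus $2r_n$. As the input varies, $y_{n+1}$ ranges over $[-b-r_n^2,\ a-r_n^2]$. Thus

$$r_{n+1}\le h(r_n),\qquad h(r)=\max(a-r^2,\ b+r^2).$$

Let $\alpha<2$ and $a<3/4$. Then $b<a(1-a)\le1/4$, so $h(1/2)<1/2$. When $a\ge\frac12$, the convex function $b+q^2-q$ is negative at $q=1/2$ and at $q=a$, hence on $[1/2,a]$. Only finitely many $m$ therefore enter the definition of $M$, and the supremum is attained whenever the set is nonempty.

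*Sufficiency.* Call $r_n$ high if $r_n\ge1/2$, and low otherwise. A high value following a low value $r$ is at most $a-r^2$. A high value following a high value $q$ is at most $b+q^2$. Runs of high values thus have bounded length.

Cut an orbit into blocks, each consisting of one low value $r$ and the following run of high values. By monotonicity, the $j$-th high value in a block is at most $q_j$. A block containing a high value therefore has derivative at most $M$ in modulus.

Choose $r_*<1/2$ with $h\le r_*$ on $[r_*,1/2]$. A block consisting of one low value either contributes at most $2r_*$, or is followed by a block that starts at or below $r_*$. Suppose $M<1$. Then every block contributes at most 1, and one of any two consecutive blocks contributes at most $\max(M,2r_*)<1$. The two incomplete blocks at the ends contribute a bounded factor. This proves (U).

*Necessity.* If $a\ge3/4$, the input $w=0$ has the fixed point $y=(\sqrt{1+4a}-1)/2\ge1/2$, so (U) fails.

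Let $a<3/4$ and $M\ge1$. Since $4r(a-r^2)\le(4a/3)^{3/2}<1$, a maximizer has $m\ge2$. From $q_2\ge1/2$ and $q_m\ge1/2$ we get

$$b+q_m^2\ge\tfrac34-q_1^2>0.$$

The identity

$$\left(\tfrac34-t^2\right)^2-\left(\tfrac34-t\right)=\left(t-\tfrac12\right)^3\left(t+\tfrac32\right)$$

gives $r^2\le\frac34-q_1\le(\frac34-q_1^2)^2$. Hence $r\le b+q_m^2$. Since also $a-q_m^2\ge0$, the cycle

$$-r\to q_1\to-q_2\to\dots\to-q_m\to-r$$

is realized by a periodic input. Its multiplier has modulus $M$, so (U) fails.

If $a>3/4$ or $M>1$, the cycle just found is repelling. Over two periods, (2) then defines a map of $[-1,1]$ into itself with an interior fixed point of slope greater than 1. Such a map has at least three fixed points.

*The case $\alpha\le9/5$.* Let $a<3/4$. The terms with $m=1$ are below 1, as shown above. Next,

$$q_2=a(\alpha-1)-r^2(a+q_1)\le0.6-r^2,$$

and if $q_2\ge\frac12$ then $q_3\le0.8a-0.36a^2<\frac12$. So only $m=2$ remains, with $r^2\le0.1$. The corresponding product is at most $4\sqrt{0.1}\cdot0.65\cdot1.2<1$. Hence $M<1$.

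*The case $\alpha=2$.* The orbit $x=w=-1$ has multiplier $2a$, and no derivative is larger in modulus. So (U) holds exactly when $a<1/2$, that is, when $\epsilon>3/4$. ∎

## References

[1] R. J. Deissler, J. Stat. Phys. 40 (1985) 371.

[2] R. J. Deissler and K. Kaneko, Phys. Lett. A 119 (1987) 397.

[3] K. Kaneko, Phys. Lett. A 111 (1985) 321.

[4] I. S. Aranson, A. V. Gaponov-Grekhov and M. I. Rabinovich, Physica D 33 (1988) 1.

[5] F. H. Willeboordse and K. Kaneko, *Bifurcations and spatial chaos in an open flow model*, arXiv:chao-dyn/9312007.

[6] F. H. Willeboordse and K. Kaneko, *Pattern dynamics of a coupled map lattice for open flow*, arXiv:chao-dyn/9407001.

[7] O. Rudzick and A. Pikovsky, Phys. Rev. E 54 (1996) 5107.

[8] D. Vergni, M. Falcioni and A. Vulpiani, Phys. Rev. E 56 (1997) 6170; M. Falcioni, D. Vergni and A. Vulpiani, arXiv:chao-dyn/9801013.

[9] S. Lepri, A. Politi and A. Torcini, J. Stat. Phys. 82 (1996) 1429; arXiv:chao-dyn/9602012.

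[10] K. Fujimoto and K. Kaneko, *Sensitive boundary condition dependence of noise-sustained structure*, arXiv:chao-dyn/9911022.

[11] A. Pikovsky, *Convective space-time chaos as a dynamical model of deterministic and stochastic turbulence*, arXiv:2509.11341.

[12] J. F. C. Kingman, J. Roy. Statist. Soc. B 30 (1968) 499.

[13] R. Sturman and J. Stark, Nonlinearity 13 (2000) 113.

[14] Y. Yomdin, Israel J. Math. 57 (1987) 285.

[15] V. A. Pliss, Differ. Uravn. 8 (1972) 268.

[16] L. N. Trefethen, M. Contedini and M. Embree, *Spectra, pseudospectra, and localization for random bidiagonal matrices*, arXiv:cond-mat/0003514.

[17] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980).

[18] M. Misiurewicz, Publ. Math. IHÉS 53 (1981) 17; W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).
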